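# Randomized Benchmarking for Gate-Dependent Non-Markovian Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general theory of randomized benchmarking (RB) with environmental memory assumes that the noise does not depend on the gates, which pulses of finite duration violate. We derive an exact expression for the average sequence fidelity (ASF) when the noise is non-Markovian, time-dependent, and dependent on the present and earlier gates. If the averaged dynamics is invertible and the gate dependence is below an explicit threshold, the gate-independent formula survives, with dressed maps and an exponentially small remainder. This holds in any dimension and for any environment Hamiltonian. For dissipative environments the statement is false, and we find its replacement: with gate dependence $\epsilon$ and environment dimension $d_E$, the $k$th decay mode of each sector has modulus at most $4\epsilon^{1-d_E^2/k}$, and the exponent is optimal. Finally, we extend to weakly gate-dependent noise the lower bound that an oscillating ASF places on the size of a classical memory.

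## I. Introduction

A benchmark is useful only if its data can be interpreted under the noise that a device really has. Randomized benchmarking (RB) [1,2] was first analyzed for noise that is both memoryless and independent of the gates. The average sequence fidelity (ASF) is then a single exponential plus a constant. The two assumptions have since been removed, but mostly one at a time.

Figueroa-Romero, Modi, Harris, Stace and Hsieh [3] removed the first. They expressed the ASF for arbitrary gate-independent noise through a product of maps acting on the environment, and proposed gate and context dependence as the next step. Their formula was extended to other groups [4] and used to study the blind spots of RB [5]. Kam et al. [6] recently showed that an oscillating mode of the ASF bounds from below the number of states of any classical memory that produces it. They leave the extension of this bound to gate-dependent noise open.

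For memoryless noise, the second assumption was removed in Refs. [7–10]. In the form given by Helsen et al. [10], a time-independent implementation within average diamond distance $\delta\le1/9$ of a representation produces matrix-exponential decays, up to $O(\delta^m)$. Applied to system and environment together, this covers an environment that barely evolves during a gate. It does not cover a rapidly precessing spin, a general bath, or a quickly relaxing defect. Ref. [4] argued that the exponentially small remainder does not carry over to non-Markovian noise, and proved a stability bound instead. Ref. [11] treats pulses of finite duration approximately, for classical noise fields.

Here we remove both assumptions together. We obtain an exact formula that contains the theorem of Ref. [3]. We show that the exponentially small remainder does carry over when the averaged dynamics is invertible, and we find the optimal law when it is not. We then extend the bound of Ref. [6] to weak gate dependence.

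Sections II and III fix the protocol and the noise model. Section IV gives the ASF, Section V treats dissipative environments, and Section VI derives the bounds on memory. We conclude in Section VII. All proofs are in the appendices.

## II. Randomized Benchmarking

Let $G$ be a finite group whose unitaries $U_g$ form a 2-design on a system $\mathsf S$ of dimension $d\ge2$, for example the Clifford group. Write $\mathcal G_g=U_g(\cdot)U_g^\dagger$. The protocol is as follows.

1. Prepare a state $\rho$.
2. Apply independent, uniformly random gates $g_1,\dots,g_m$.
3. Apply $g_{m+1}=u(g_m\cdots g_1)^{-1}$, for a chosen $u\in G$.
4. Measure an effect $M$ on $\mathsf S$, and call the average outcome probability $F_m(u)$.

The ASF is $F_m:=F_m(1)$.

The representation $\mathcal G$ has two irreducible sectors. Their projectors are $P_0(X)=\operatorname{tr}(X)\mathbb 1/d$ and $P_1=\mathcal I-P_0$, their dimensions are $d_0=1$ and $d_1=d^2-1$, and their characters are $\chi_0=1$ and $\chi_1(u)=|\operatorname{tr}U_u|^2-1$. Each can be measured separately by filtering [10]:

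$$F^\pi_m:=d_\pi\,\mathbb E_u\,\chi_\pi(u)F_m(u),\qquad \pi=0,1 .$$

## III. Quantum processes with gate-dependent noise

The system interacts with an environment $\mathsf E$ of dimension $d_E\le\infty$, and $\rho$ is any state of $\mathsf{SE}$. We use the trace norm for states and the diamond norm for maps, and leave identities on $\mathsf E$ implicit.

The noisy gate at step $t$ is $\Lambda_t\circ\mathcal G_{g_t}$. The map $\Lambda_t$ acts on $\mathsf{SE}$, is completely positive and trace non-increasing, and may depend on all gates so far. We sort this dependence by range:

$$\Lambda_t=\Lambda_t^{(0)}+\sum_{j\ge1}\Lambda_t^{(j)}(g_t,\dots,g_{t-j+1}),\qquad \|\Lambda^{(0)}_t\|\le1,\quad\|\Lambda_t^{(j)}\|\le\delta_j .$$

Here $g_s=1$ for $s\le0$. The gate-independent part $\Lambda^{(0)}_t$ need not be close to the identity. We call the noise time-independent if no $\Lambda_t^{(j)}$ depends on $t$.

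**Definition.** The *gate dependence* of the noise is

$$\epsilon:=\inf_{R\ge1}\frac1R\Big(1+\sum_{j\ge1}\delta_jR^j\Big).$$

We assume $\epsilon<1$. Ref. [3] is the case $\epsilon=0$. If only the present gate matters, then $\epsilon=\delta_1$. If only the last $\ell$ gates matter and $\delta_j\le\delta\le1/\ell$, then $\epsilon\le2(\ell\delta)^{1/\ell}$.

We use the twirl computed in Ref. [3],

$$\mathbb E_h\,\mathcal G_h^{-1}\Lambda_t^{(0)}\mathcal G_h=\Theta_t\otimes P_0+\frac{\mathsf D_t-\Theta_t}{d^2-1}\otimes P_1, \tag{1}$$

where $\Theta_t(X)=\operatorname{tr}_{\mathsf S}\Lambda^{(0)}_t(X\otimes\mathbb 1/d)$ and $\mathsf D_t(X)=\sum_{s,s'}\langle s|\Lambda_t^{(0)}(X\otimes|s\rangle\langle s'|)|s'\rangle$ act on $\mathsf E$. The second map is denoted by a dollar sign in Ref. [3].

## IV. Average Sequence Fidelity for gate-dependent non-Markovian noise

Put $h_t=g_t\cdots g_1$ and $X_t^{(j)}=\mathcal G_{h_t}^{-1}\Lambda_t^{(j)}\mathcal G_{h_t}$. A *configuration* chooses one $j_t\ge0$ at each step. It *reads* gate $s$ if $t-j_t<s\le t$ for some $t$. We define four objects.

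- $W_{b,a}=\mathbb E\sum X_b^{(j_b)}\cdots X_a^{(j_a)}$, summed over configurations on steps $a,\dots,b$ that read exactly the gates $a+1,\dots,b$.
- $\rho_b=\mathbb E\sum X_b^{(j_b)}\cdots X_1^{(j_1)}\rho$, summed over configurations that read all of the gates $1,\dots,b$. In particular $\rho_0=\rho$.
- $M_{m,s}$ is $W_{m+1,s+1}$ with $h_{m+1}$ fixed to $1$, followed by $\operatorname{tr}[M\,\cdot\,]$.
- $E_m$ is $\operatorname{tr}[M\rho_{m+1}]$ with $h_{m+1}$ fixed to $1$.

**Theorem 1.** *The ASF is*

$$F_m=\sum_{s=0}^mM_{m,s}(\sigma_s)+E_m,\qquad \sigma_b=\rho_b+\sum_{a=1}^bW_{b,a}\,\sigma_{a-1}. \tag{2}$$

*Each $W_{b,a}$ has the form $W^0_{b,a}\otimes P_0+W^1_{b,a}\otimes P_1$, with $W^\pi_{b,a}$ acting on $\mathsf E$, and $W_{t,t}$ is the map (1). Moreover,*

$$\|W_{b,a}\|\le\epsilon^{b-a},\quad\|\rho_b\|\le\epsilon^b,\quad\|M_{m,s}\|\le\epsilon^{m-s},\quad|E_m|\le\epsilon^{m+1}. \tag{3}$$

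*The filtered signals satisfy $|F_m^\pi-\sum_sM_{m,s}(P_\pi\sigma_s)|\le d_\pi\epsilon^{m+1}$.*

At $\epsilon=0$ only $F_m=\operatorname{tr}[M\Lambda_{m+1}W_{m,m}\cdots W_{1,1}\rho]$ remains, which is the theorem of Ref. [3]. Gate dependence adds a memory kernel to that formula. The next result removes the kernel.

**Theorem 2.** *Suppose that every $W_{t,t}$ is invertible, with $\|W_{t,t}^{-1}\|\le1/\gamma$, and that $\gamma>\epsilon+2\sqrt\epsilon$. Let $\nu<\mu$ be the roots of $(x-\epsilon)(\gamma-x)=\epsilon$. Then there are maps $Q_t=Q^0_t\otimes P_0+Q_t^1\otimes P_1$, an operator $\rho^*$ and functionals $M_m^*$ such that, for all $m$,*

$$\big|F_m-M_m^*(Q_m\cdots Q_1\rho^*)\big|\le\frac{2\,\nu^{m+1}}{\mu-\nu}. \tag{4}$$

*The map $Q_t$ depends only on the noise up to step $t$, and not on $\rho$ or $M$. The dressing is small:*

$$\|Q_t-W_{t,t}\|\le\nu-\epsilon,\qquad\|M^*_m-M_{m,m}\|\le\nu-\epsilon,\qquad\|\rho^*-\rho\|\le\frac{\nu}{\mu-\nu}.$$

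*For time-independent noise, $Q_t$ and $M_m^*$ do not depend on $t$ and $m$.*

Here $\mu-\nu=\sqrt{(\gamma-\epsilon)^2-4\epsilon}$ and $\nu=(1+1/\gamma)\epsilon+O(\epsilon^2)$, so no constant involves $d$ or $d_E$. The maps $Q_t$ need not be completely positive. For $d_E=1$ they reduce to numbers, and Eq. (4) extends Wallman's result [8] to time- and context-dependent noise. Equations (2)–(4) hold for any finite group, with "commutes with all $\mathcal G_g$" in place of the two-sector form.

For time-independent matrix kernels, trading a memory equation for a generator and a shifted initial state is the weak-memory theorem of Meyer and Brandner [12]. Appendix B is a time-dependent version of that step, valid in any dimension.

**Corollary 1 (Pulses of finite duration).** *Let each gate last a time $\tau$ and be generated by $-i[H_E+H_g(t)+V_g(t),\cdot\,]+\mathcal K$. Here $H_g(t)$ implements $U_g$, $H_E$ is any Hamiltonian on $\mathsf E$, and $\mathcal K$ is a bounded Lindblad generator on $\mathsf E$. The term $V_g(t)$ contains all couplings and control errors, with $\int_0^\tau\|V_g(t)\|_\infty dt\le v$. Then Theorem 2 applies with $\epsilon=2v$ and $\gamma=e^{-\tau\|\mathcal K\|}$ whenever $\gamma>\epsilon+2\sqrt\epsilon$. For $\mathcal K=0$ this condition is $2v<3-2\sqrt2\approx0.17$.*

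To see this, take $\Lambda^{(0)}$ to be the free evolution of $\mathsf E$. Duhamel's formula gives $\delta_1\le2v$. This $\Lambda^{(0)}$ equals its own twirl, and the Dyson series bounds its inverse by $e^{\tau\|\mathcal K\|}$.

## V. Dissipative environments

An environment that erases information quickly violates the hypothesis of Theorem 2. From now on the noise is time-independent and $n:=d_E^2$ is finite. A number $\lambda$ with $|\lambda|>\epsilon$ is a *mode* of a sequence $f_m$ if $1/\lambda$ is a pole of $\sum_mf_mz^m$. We count modes with the order of the pole.

Without gate dependence, each sector has at most $n$ modes. With it, there can be more.

**Theorem 3.** *Let $0<\epsilon<1$. The generating functions of $F_m$ and $F_m^\pi$ are meromorphic in $|z|<1/\epsilon$, and every mode of $F$ is a mode of $F^0$ or $F^1$.*

*(a) The modes of each $F^\pi$, in order of decreasing modulus, satisfy*

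$$\sum_i\log^+\frac{|\lambda_i|}{2\epsilon}\le n\log\Big(1+\frac1\epsilon\Big),\qquad |\lambda_k|\le4\,\epsilon^{1-n/k}\quad(k\ge n). \tag{5}$$

*(b) Let $N\ge n$ and $r:=\epsilon^{1-n/(N+1)}\le1/4$. There is a linear combination $\tilde F_m$ of terms $m^j\lambda^m$, built from at most $N$ modes of each sector, such that*

$$|F_m-\tilde F_m|\le10^{5N}(24r)^{m-2n}\qquad(m\ge2n).$$

The numerical constants are not optimized. Theorem 3 guarantees a remainder that decays at a rate of order $\epsilon^{1/(n+1)}$ if $n$ modes per sector are kept, and of order $\sqrt\epsilon$ if $2n$ are kept. These exponents cannot be improved.

**Theorem 4.** *There are trace-preserving noise models, depending only on the present gate, with $F^0_m=1/d$, $F_m=F^0_m+F^1_m$ and the following properties.*

*(a) Let $n<k\le(d^2-1)(d^2-2)\,n$. For every $\delta\in(0,1)$ there is a model with $\epsilon\le\delta$ and*

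$$F^1_m=\begin{cases}(1-1/d)\,\lambda^{m+1}&\text{if }k\text{ divides }m+1,\\0&\text{otherwise,}\end{cases}\qquad\lambda=(d\,d_E)^{-7}\,\delta^{1-n/k}.$$

*For small $\delta$, it has $k$ modes of modulus $\lambda$.*

*(b) Let $\delta\in(0,1/2)$. For all large $d_E$ there is a model within distance $\delta$ of perfect gates and a decoupled environment, for which $F^1$ has $d_E^2+1$ modes of modulus at least $1-\delta$.*

By part (b), however weak the noise is, no $d_E^2$-dimensional map reproduces $F^1$ with a remainder whose decay rate is small uniformly in $d_E$. The invertibility hypothesis of Theorem 2 therefore cannot be dropped. These examples concern decay rates, and the deviations they produce are small in absolute size.

## VI. Quantifying memory in Randomized Benchmarking

Theorem 4 shows that the plain number of modes does not bound $d_E^2$ once $\epsilon>0$. By Eq. (5), a weighted count does.

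**Corollary 2 (Environment dimension).** *If the gate dependence is at most $\epsilon$, any collection of modes of one sector certifies*

$$d_E^2\ge\frac{\sum_i\log^+(|\lambda_i|/2\epsilon)}{\log(1+1/\epsilon)}.$$

Ref. [13] announces forthcoming work by Kolesnyk and Roth on probing the environment dimension by RB with gate-dependent noise. We have not seen that work, and it may overlap with this corollary.

The environment is a *classical memory with $D$ states* if $d_E=D$ and every noisy gate is unchanged when $\mathsf E$ is first dephased in a fixed basis. For a nonreal mode, let

$$\alpha:=\arctan\frac{1-\operatorname{Re}\lambda}{|\operatorname{Im}\lambda|}.$$

A small $\alpha$ means a weakly damped oscillation near $\lambda=1$. For gate-independent noise, Kam et al. [6] prove $D\ge\pi/\alpha$ whenever $\pi/\alpha>5$, using the Dmitriev–Dynkin inequality for stochastic matrices [14].

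Some restriction on gate dependence is needed. A memoryless device that applies one fixed rotation, whichever gate is requested, has an ASF that oscillates forever.

**Theorem 5.** *Consider trace-preserving noise with a $D$-state classical memory that depends only on the present gate. Let $\lambda$ be a nonreal mode with $\alpha\le\pi/12$ and $\xi:=\epsilon/|\lambda|\le1/50$. If $\lambda$ is a mode of $F^1$, then*

$$D\ge\big(1-25\,\xi^2e^{8\pi\tan\alpha}\big)\frac\pi\alpha. \tag{6}$$

*If it is a mode of $F^0$, then*

$$D\ge\frac{\pi}{\alpha+3\,\xi\,e^{2\pi\tan\alpha}}. \tag{7}$$

*In particular, every such mode of the unfiltered ASF obeys one of these bounds.*

The loss in Eq. (6) is multiplicative and of second order in $\epsilon$. For $\alpha=\pi/30$ and $\xi\le0.01$ it gives $D\ge29$, against $30$ without gate dependence.

Ref. [6] shows that one environment qubit can produce modes of $F^1$ with $\alpha\to0$ and $|\lambda|\to1$. For these modes, Eq. (6) eventually gives $D\ge0.98\,\pi/\alpha$ for any fixed $\epsilon<1/50$. The unbounded separation between quantum and classical memory therefore persists when the classical model is allowed constant gate dependence.

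## VII. Conclusions and Discussion

We have extended the ASF of non-Markovian RB to noise that depends on the present and earlier gates. Invertibility of the averaged dynamics is enough for gate dependence to act only as a dressing, up to an exponentially small remainder. Without it new modes can appear, and Eq. (5) gives the optimal exponent for their size. Bounds on the size of the environment, quantum or classical, survive in both cases.

The results need a bound on $\epsilon$. They therefore do not cover unbounded couplings, or an environment whose own evolution depends strongly on the gate, as when gates of unequal duration act next to a rapidly precessing spin. We have also not treated the estimation of modes from finitely many samples.

## Appendix A: Proof of Theorem 1

Since $\mathcal G_{g_t}=\mathcal G_{h_t}\mathcal G_{h_{t-1}}^{-1}$, the noisy sequence equals $\mathcal G_uX_{m+1}\cdots X_1$, with $X_t=\sum_jX_t^{(j)}$. The variables $h_1,\dots,h_m$ are independent and uniform, and $h_{m+1}=u$. The factor $X_t^{(j)}$ depends only on $h_{t-j},\dots,h_t$.

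**Recursion.** Expand the product into configurations. If gate $a\ge1$ is unread, the factors with $t\ge a$ involve only $h_a,h_{a+1},\dots$, and the others involve only earlier variables. The average then factorizes, and the configuration before step $a$ is unconstrained.

Let $\sigma_b:=\mathbb E\,X_b\cdots X_1\rho$. Sorting its configurations by their last unread gate, if there is one, gives the recursion in Eq. (2). The same sorting for the whole sequence gives the formula for $F_m$.

**Bounds.** Consider an object whose claimed bound in Eq. (3) is $\epsilon^k$. It must read $k$ gates, so $\sum_tj_t\ge k$. It has $k$ steps at which $j_t$ may be nonzero, because the first step of $W_{b,a}$ and of $M_{m,s}$ has $j=0$. With $\delta_0:=1$, its norm is at most

$$\sum\prod_t\delta_{j_t}\le R^{-k}\Big(\sum_{j\ge0}\delta_jR^j\Big)^k\qquad\text{for every }R\ge1 .$$

Taking the infimum over $R$ gives Eq. (3).

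**Covariance.** Replace every $h_t$ in $W_{b,a}$ by $h_tu$. This preserves their distribution and the gates that are read, and it conjugates each factor by $\mathcal G_u$. So $W_{b,a}$ commutes with every $\mathcal G_u$, and Schur's lemma gives its form.

The same substitution shows that an ending gate $u$ replaces $M_{m,s}$ by $M_{m,s}\circ\mathcal G_u$. The claim about $F^\pi_m$ follows from $d_\pi\mathbb E_u\chi_\pi(u)\mathcal G_u=P_\pi$ and $\mathbb E_u|\chi_\pi(u)|\le1$. ∎

## Appendix B: Proof of Theorem 2

The case $\epsilon=0$ is Theorem 1, so let $\epsilon>0$. Put $y=\mu-\epsilon$ and $y'=\nu-\epsilon$. Then $0<y'<y<1$, $yy'=\epsilon$ and $y'=\gamma-\mu$.

Extend the noise to $t\le0$ by repeating that of step 1. Define $W_{b,a}$ and $M_{m,s}$ for nonpositive indices using independent uniform $h_t$. The bounds (3) still hold.

**The maps $Q_t$.** Consider sequences $(Y_t)_{t\in\mathbb Z}$ of maps that commute with the gates and satisfy $\|Y_t\|\le1/\mu$. For $s<t$, set

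$$V_{t,s}=\sum_{a\le s}W_{t,a}Y_a\cdots Y_s,\qquad\text{so that}\qquad\|V_{t,s}\|\le\frac{\epsilon^{t-s}}{y}.$$

Define a new sequence by $Y_t\mapsto(W_{t,t}+V_{t,t-1})^{-1}$. Since $\|V_{t,t-1}\|\le y'=\gamma-\mu$, this inverse exists and has norm at most $1/\mu$. In the supremum norm, the Lipschitz constant of the update is at most

$$\mu^{-2}\sum_{k\ge1}k\,\epsilon^k\mu^{1-k}=\frac{\epsilon}{y^2}=\frac{y'}y<1 .$$

So there is a unique fixed point, and we set $Q_t:=Y_t^{-1}=W_{t,t}+V_{t,t-1}$. The update at time $t$ involves only steps up to $t$. For time-independent noise, uniqueness makes $Q_t$ constant.

**The state.** Let $u_0=\rho$ and $u_s=\sigma_s-Q_s\sigma_{s-1}$. The definition of $V$ gives $V_{t,s}Q_s=W_{t,s}+V_{t,s-1}$, so the following sum telescopes:

$$\sum_{s=0}^{t-1}V_{t,s}u_s=V_{t,t-1}\sigma_{t-1}-\sum_{s=1}^{t-1}W_{t,s}\sigma_{s-1}=\rho_t-u_t .$$

Thus $\|u_t\|\le\epsilon^t+y^{-1}\sum_{s<t}\epsilon^{t-s}\|u_s\|$. By induction, $\|u_t\|\le[\epsilon(1+1/y)]^t=\nu^t$.

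Define $\rho^*:=\sum_{b\ge0}Y_1\cdots Y_bu_b$. Then $\|\rho^*-\rho\|\le\nu/(\mu-\nu)$ and $\|\rho^*\|\le\mu/(\mu-\nu)$. Let $\tau_0=\rho^*$ and $\tau_s=Q_s\tau_{s-1}$ for all $s\in\mathbb Z$. Since $\sigma_t=\sum_{b\le t}Q_t\cdots Q_{b+1}u_b$, for $t\ge0$ we have

$$\|\tau_t-\sigma_t\|=\Big\|\sum_{b>t}Y_{t+1}\cdots Y_bu_b\Big\|\le\frac{\nu^{t+1}}{\mu-\nu}.$$

For $s<0$ we have $\|\tau_s\|\le\mu^s\|\rho^*\|$.

**The measurement.** Define $M_m^*:=\sum_{s\le m}M_{m,s}Y_{s+1}\cdots Y_m$. Then $\|M_m^*-M_{m,m}\|\le\epsilon/y=y'$, and $M_m^*(\tau_m)=\sum_{s\le m}M_{m,s}(\tau_s)$. Subtracting this from Eq. (2) gives

$$|F_m-M_m^*(\tau_m)|\le\epsilon^{m+1}+\frac{\nu}{\mu-\nu}\,\frac{\nu^{m+1}-\epsilon^{m+1}}{y'}+\frac{\mu}{\mu-\nu}\,\frac{\epsilon^{m+1}}{y}.$$

Now $\nu/y'=1+y$, $\mu/y=1+y'$ and $\mu-\nu=y-y'$. The terms in $\epsilon^{m+1}$ cancel, leaving $(1+y)\nu^{m+1}/(\mu-\nu)$. This proves Eq. (4). ∎

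## Appendix C: Proof of Theorem 3

Define

$$W(z)=\sum_{k\ge1}W_{k,1}z^k,\qquad\rho(z)=\sum_{b\ge0}\rho_bz^b,\qquad M(z)=\sum_{k\ge0}M_{k,0}z^k .$$

These are analytic in $|z|<1/\epsilon$. For $|z|\le R:=1/(2\epsilon)$, their norms are at most $2|z|$, $2$ and $2$. By Theorem 1,

$$\sum_mF_mz^m=f_0(z)+f_1(z)+\sum_mE_mz^m,\qquad f_\pi:=M(z)\,[1-W(z)]^{-1}P_\pi\,\rho(z).$$

The generating function of $F^\pi$ differs from $f_\pi$ by a function analytic in $|z|<1/\epsilon$.

Fix $\pi$ and let $q(z)=\det[1-W^\pi(z)]$, an $n\times n$ determinant with $q(0)=1$. Then $qf_\pi$ is analytic, so the poles of $f_\pi$ are among the zeros of $q$, counted with multiplicity. Eigenvalues of $W^\pi(z)$ are eigenvalues of $W(z)$. Hence $|q(z)|\le(1+2|z|)^n$ for $|z|\le R$.

**(a)** We count zeros by Jensen's formula, as is done for Banach-space eigenvalues in Ref. [15]. For the zeros $z_i$ of $q$, in order of increasing modulus, it gives

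$$\sum_i\log^+\frac R{|z_i|}\le n\log(1+2R).$$

This implies the first inequality in Eq. (5). It also gives $(R/|z_k|)^k\le(1+1/\epsilon)^n$. For $k\ge n$ we conclude that $1/|z_k|\le4\epsilon^{1-n/k}$.

**(b)** Let $\varrho=1/(4r)\ge1$, and note that $2\varrho\le R$. By (a), $q$ has $j\le N$ zeros in $|z|<\varrho$. Write $q=bw$, with $b(z)=\prod_{i\le j}(1-z/z_i)$. We find a circle on which both factors are bounded below.

On $|z|=2\varrho$ we have $|b|\ge1$, so $|w|\le U:=(5\varrho)^n$ throughout that disc. Also $w(0)=1$, and $w$ has no zeros in $|z|<\varrho$. Harnack's inequality for $\log(U/|w|)$ then gives $|w|\ge1/U$ for $|z|\le\varrho/3$.

By Chebyshev's bound for monic polynomials, some $s\in[\varrho/6,\varrho/3]$ satisfies $\prod_{i\le j}\big|s-|z_i|\big|\ge(\varrho/24)^j$. Hence $|b|\ge24^{-N}$ on $|z|=s$.

On this circle $\|W(z)\|\le\varrho$. Let $e_i$ be the elementary symmetric functions of the eigenvalues of $W^\pi(z)$, so that $|e_i|\le\binom ni\varrho^i$. The Cayley–Hamilton theorem gives

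$$q\,(1-W)^{-1}P_\pi=\sum_{l=0}^{n-1}\sum_{i=0}^l(-1)^ie_i\,W^{l-i}P_\pi .$$

Since $\|P_\pi\|\le2$, this has norm at most $n2^n\varrho^{n-1}$. Therefore $|f_\pi|\le4n\,10^n24^N\varrho^{2n}$ on the circle.

By the residue theorem, the $m$th coefficient of $f_\pi$ is the contribution of at most $N$ poles inside the circle, plus a remainder of modulus at most

$$4n\,10^n24^N\varrho^{2n}(6/\varrho)^m=4n\,360^n24^N(24r)^{m-2n}.$$

Adding both sectors and $|E_m|\le\epsilon^{m+1}$ proves (b). ∎

## Appendix D: Proof of Theorem 4

Write $\phi(g)$ for the noisy gate, and $(\phi*\phi')(u)=\mathbb E_g\,\phi(ug^{-1})\phi'(g)$. Then $F_m(u)=\operatorname{tr}[M\phi^{*(m+1)}(u)\rho]$ [9]. We take $M=|0\rangle\langle0|$ and $\rho=\rho_E\otimes|0\rangle\langle0|$, and put $c=d\,d_E$.

**Realizing a prescribed matrix.** Identify the traceless Hermitian operators on $\mathsf S$ with $\mathbb R^{d_1}$. On this space $\mathcal G_g$ acts by an orthogonal matrix $O(g)$. Let $s=|0\rangle\langle0|-\mathbb 1/d$, let $\Omega=\sum_a|a\rangle|a\rangle/\sqrt{d_1}$, and let $\mathfrak h$ be the space of Hermitian operators on $\mathsf E$.

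For $\ell\le n(d_1^2-d_1-1)$ there is an isometry

$$\iota:\mathfrak h\oplus\mathbb R^\ell\to\mathfrak h\otimes\mathbb R^{d_1}\otimes\mathbb R^{d_1}$$

that sends $x\in\mathfrak h$ to $x\otimes\Omega$, and sends $\mathbb R^\ell$ into the orthogonal complement of $\mathfrak h\otimes\Omega+\mathfrak h\otimes s\otimes\mathbb R^{d_1}$.

Given a real operator $T$ on $\mathfrak h\oplus\mathbb R^\ell$, write $\iota T\iota^{\mathsf T}=\sum_{ab}J_{ab}\otimes|a\rangle\langle b|$, and define

$$\phi_T(g)=d_1\sum_{ab}O_{ab}(g)\,J_{ab}P_1 .$$

This map preserves Hermiticity and has traceless output. It has four further properties.

1. Schur orthogonality, $\mathbb E\,O_{ab}O_{a'b'}=\delta_{aa'}\delta_{bb'}/d_1$, gives $\phi_T*\phi_{T'}=\phi_{TT'}$.
2. If $T=A\oplus0$, then $\phi_T(g)=A\otimes\mathcal G_gP_1$. Let $\Pi$ be the projector onto $\mathfrak h$. Property 1 then gives $\phi_{T\Pi}(g)=\phi_{T\Pi}(1)\,\mathcal G_g$.
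3. The norm of $\phi_T(g)$ induced by the Hilbert–Schmidt norm is at most $d_1^2\|T\|_\infty$, so $\|\phi_T(g)\|\le c^5\|T\|_\infty$. The completely depolarizing channel $\mathcal D$ on $\mathsf{SE}$ has Choi state $\mathbb 1/c^2$. Hence $\mathcal D+\phi_T(g)$ is a channel if $\|T\|_\infty\le c^{-7}$.
4. Let $\phi=\Theta'\otimes P_0+\phi_T$, where $\Theta'$ is a channel on $\mathsf E$. Cross terms vanish in the convolution. Also $\iota^{\mathsf T}(x\otimes s\otimes|a\rangle)=s_ax/\sqrt{d_1}$ and $\sum_as_a^2=1-1/d$. It follows that $F^0_m=1/d$ and
$$F_m-1/d=F_m^1=(1-1/d)\operatorname{tr}[T^{m+1}\rho_E], \tag{8}$$
where the trace is extended by zero on $\mathbb R^\ell$.

**(a)** Take $\ell=k-n$. Choose an orthonormal basis $x_1,\dots,x_k$ whose first $n$ vectors span $\mathfrak h$, with $x_1=\mathbb 1/\sqrt{d_E}$. With indices modulo $k$, set $Tx_i=c^{-7}x_{i+1}$ for $i\le n$, and $Tx_i=c^{-7}\delta\,x_{i+1}$ for $i>n$.

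By property 3, $\phi=\mathcal D+\phi_T$ and $\Lambda^{(0)}=\mathcal D+\phi_{T\Pi}(1)$ are channels. By property 2, $\phi(g)-\Lambda^{(0)}\mathcal G_g=\phi_{T(1-\Pi)}(g)$, which has norm at most $\delta$. Equation (8) with $\rho_E=\mathbb 1/d_E$ gives the stated signal.

**(b)** Let $L=d_E$, $\omega=|L\rangle\langle L|$ and $S=\sum_{i<L}|i+1\rangle\langle i|$. Consider the channel $\Theta(X)=SXS^\dagger+\langle L|X|L\rangle\,\omega$. It fixes $\omega$ and is nilpotent on traceless operators, where it has $2L-1$ Jordan chains.

One chain is $|i\rangle\langle i|-\omega$, for $i=1,\dots,L-1$. For each offset $j=1,\dots,L-1$ there are two more, formed by the normalized Hermitian and anti-Hermitian parts of $|i\rangle\langle i+j|$, the latter multiplied by the imaginary unit.

List these vectors chain by chain as $x_1,\dots,x_{n-1}$, starting from $x_1=|1\rangle\langle1|-\omega$. Take $\ell=1$ and let $x_n$ be a unit vector in $\mathbb R^\ell$. Let $B$ send the last vector of each chain to the next vector in the list, send $x_n$ to $x_1+\omega$, and annihilate $\omega$ and the other $x_i$. Then $B$ is a sum of $2L$ rank-one maps of norm at most $\sqrt2$, so $\|B\|_\infty\le2c$.

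Put $p=1-\delta/2$ and $\zeta=\delta c^{-8}/4$, and define

$$\phi(g)=p\,\Theta\otimes\mathcal G_g+\frac\delta2\big[\mathcal D+\phi_{2\zeta B/\delta}(g)\big].$$

The bracket is a channel by property 3. So $\phi(g)$ is a channel within distance $\delta$ of $\Theta\otimes\mathcal G_g$. It has the form in property 4, with $T=p\Theta+\zeta B$.

This $T$ moves $x_1,\dots,x_n$ around a cycle of total weight $\Gamma=p^{n-2L}\zeta^{2L}$. On each return it also feeds $\omega$, which then decays by a factor $p$ per step. For $\rho_E=|1\rangle\langle1|=x_1+\omega$, we obtain

$$\sum_{t\ge0}z^t\operatorname{tr}[T^t\rho_E]=\frac1{(1-pz)(1-\Gamma z^n)} .$$

There are $n+1$ modes, all of modulus at least $p\,\zeta^{2/L}$. This tends to $p>1-\delta$ as $L\to\infty$. ∎

## Appendix E: Proof of Theorem 5

The argument of Dmitriev and Dynkin [14] studies a polygon that is invariant under multiplication by $\lambda$. We replace the polygon by the numerical range of an eigenoperator and show that its corners are only slightly rounded.

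**The eigenoperator.** Let $\mathsf S'$ be a copy of $\mathsf S$, and let $\bar{\mathcal G}_g$ be conjugation by $\bar U_g$. The Fourier transform $K=\mathbb E_g\,\phi(g)\otimes\bar{\mathcal G}_g$ [9] is a channel on $\mathsf{ESS'}$. Since $K^{m+1}=\mathbb E_u\,\phi^{*(m+1)}(u)\otimes\bar{\mathcal G}_u$, we have

$$F^\pi_m=d_\pi\sum_a\operatorname{tr}\big[(M\otimes\tau_a)\,K^{m+1}(\rho\otimes\tau_a)\big],$$

where the $\tau_a$ form an orthonormal Hermitian basis of sector $\pi$ on $\mathsf S'$. A mode $\lambda$ of $F^\pi$ therefore satisfies $K^\dagger Y=\lambda Y$, where $K^\dagger$ is the Heisenberg-picture map, $Y$ lies in sector $\pi$ on $\mathsf S'$, and $\|Y\|_\infty=1$. Modes come in conjugate pairs, so we may take $\operatorname{Im}\lambda>0$.

The memory is classical, so $Y=\bigoplus_{i=1}^DY_i$. Write $K=K_0+\Delta$, with $K_0=\Lambda^{(0)}\circ\mathbb E_g(\mathcal G_g\otimes\bar{\mathcal G}_g)$ and $\|\Delta\|\le\epsilon$. The blocks of $K_0^\dagger Y$ commute with every $U_g\otimes\bar U_g$. They are thus combinations of $\mathbb 1$ and the maximally entangled projector $\Phi$. Hence

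$$Y_i=y_iZ+N_i,\qquad\|N_i\|_\infty\le\xi,\qquad|y_i|\le1+\xi,$$

where $Z=\mathbb 1$ for $\pi=0$, and $Z=\Phi-(\mathbb 1-\Phi)/(d^2-1)$ for $\pi=1$.

**The numerical range.** The convex set $\mathcal N=\{\operatorname{tr}(\sigma Y):\sigma\text{ a state}\}$ satisfies $\lambda\mathcal N\subset\mathcal N$, because $K$ maps states to states. Its support function $H(\theta)$ is the largest eigenvalue of $\operatorname{Re}(e^{-i\theta}Y)$. Some $|y_i|$ is at least $1-\xi$, so $1-2\xi\le\max H\le1$.

The function $H$ is Lipschitz. For almost every $\theta$ there is a unique support point $w(\theta)\in\mathcal N$, and $e^{-i\theta}w=H+iH'$. Since $\lambda w\in\mathcal N$, we have $\operatorname{Re}[e^{-i\theta}(\lambda-1)w]\le0$. This reads

$$H'\ge-H\tan\alpha .$$

Integrating, and using $\tan\alpha\le\tan(\pi/12)<0.268$, gives

$$H(\theta+\pi)\le e^{\pi\tan\alpha}H(\theta),\qquad H_0:=\min H\ge0.96\,e^{-2\pi\tan\alpha}>0.17>6\xi . \tag{9}$$

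Define $\beta(\theta):=\arg(e^{-i\theta}w)\in[-\alpha,\pi/2)$. Since $\tan\beta=(\log H)'$, we have $\int_0^{2\pi}\tan\beta\,d\theta=0$.

Let $I_i$ be the set of directions in which block $i$ attains the largest eigenvalue. These $D$ sets cover the circle. Fix $\theta\in I_i$ and put $x=\operatorname{Re}(e^{-i\theta}y_i)$. We claim that $x>0$, so that $I_i$ lies in a half circle.

For $\pi=0$ this follows from $x\ge H_0-\xi$. For $\pi=1$, suppose $x\le0$. Then $H(\theta)\le|x|/3+\xi$ and $H(\theta+\pi)\ge|x|-\xi$. As $e^{\pi\tan\alpha}<2.33$, the first inequality in Eq. (9) would give $H(\theta)<6\xi$, contradicting the second.

**Motion of the support point.** Take $\theta,\theta'\in I_i$. Their support points $w,w'$ have modulus at least $H_0$. Let $\angle$ be the angle between $w$ and $w'$.

For $\pi=0$, both points lie within $\xi$ of $y_i$. Hence

$$\angle\le2\arcsin(\xi/H_0)\le\kappa:=3\,\xi\,e^{2\pi\tan\alpha}.$$

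For $\pi=1$, let $\psi$ be the top eigenvector of $A=\operatorname{Re}(e^{-i\theta}Y_i)$, and define $\psi'$ likewise for $\theta'$. Since $x>0$, we have $A\le\xi$ on the complement of $\Phi$. The spectral gap of $A$ is therefore at least $H_0-\xi\ge5H_0/6$. Projecting the eigenvalue equation onto that complement gives $\|(\mathbb 1-\Phi)\psi\|\le\xi/H_0$. The same holds for $\psi'$.

Let $t$ be the sine of the angle between $\psi$ and $\psi'$. The identity $\sin^2a-\sin^2a'=\sin(a-a')\sin(a+a')$ shows that their weights on $\Phi$ differ by at most $2t\xi/H_0$. Their expectations of $N_i$ differ by at most $2t\xi$. Thus

$$|w-w'|\le\tfrac43(1+\xi)\frac{2t\xi}{H_0}+2t\xi\le4.72\,\frac{t\xi}{H_0}.$$

Applying the gap in both directions and adding gives

$$\tfrac53H_0t^2\le\operatorname{Re}\big[(e^{-i\theta}-e^{-i\theta'})(w-w')\big]\le|\theta-\theta'|\,|w-w'| .$$

Eliminating $t$, we find $|w-w'|\le13.4\,\xi^2H_0^{-3}|\theta-\theta'|$. Since $\angle\le\pi|w-w'|/(2H_0)$, Eq. (9) yields

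$$\angle\le\eta\,|\theta-\theta'|,\qquad\eta:=25\,\xi^2e^{8\pi\tan\alpha}.$$

**Counting.** Set $\eta=0$ for $\pi=0$, and $\kappa=0$ for $\pi=1$. We may assume $\eta<1$, since Eq. (6) is otherwise trivial. The triangle inequality $|\theta-\theta'|\le\angle+|\beta(\theta)-\beta(\theta')|$ gives, on each $I_i$,

$$(1-\eta)\,|\theta-\theta'|\le|\beta(\theta)-\beta(\theta')|+\kappa .$$

So for $v\ge0$, the set where $\beta\le-\alpha+v$ has measure at most $D(v+\kappa)/(1-\eta)$. The increasing rearrangement of $\beta$ on $[0,2\pi]$ is therefore at least $-\alpha-\kappa+(1-\eta)\theta/D$. Hence

$$0=\int_0^{2\pi}\tan\beta\,d\theta\ge\int_0^{2\pi}\tan\Big(-\alpha-\kappa+\frac{(1-\eta)\theta}D\Big)d\theta .$$

The tangent is odd and increasing, so its argument at the midpoint $\theta=\pi$ cannot be positive. Thus $(1-\eta)\pi/D\le\alpha+\kappa$, which gives Eqs. (6) and (7). ∎
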